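\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nat}{\mathbb N}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\conc}{\mathbin{{}^\frown}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ed}{e}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\ran}{ran}

\title{On the injective dimension of $c_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Banach space $c_0$ has infinite injective dimension if
$2^{\aleph_n}<2^{\aleph_{n+1}}$ for all $n$ (so in particular under GCH),
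and also if $\aleph_\omega<2^{\aleph_0}<2^{\aleph_1}$.
\end{abstract}

\maketitle

\section{Introduction}

\paragraph{A}
A Banach space $I$ is \emph{injective} if every operator from a closed subspace
of a Banach space $Z$ into $I$ extends to $Z$. The \emph{injective dimension}
$\id(X)$ of a Banach space $X$ is the least $n$ for which there is an exact
sequence
\[
0\to X\to I_0\to I_1\to\dots\to I_n\to 0
\]
with all $I_k$ injective. If there is no such $n$, we put $\id(X)=\infty$.

\medskip

It is a basic open problem in the homological theory of Banach spaces to compute
$\id(c_0)$; see \cite{wodzicki,ccg,lhs} for background. The best lower bounds
known to us are due to Amir, who showed that $\ell_\infty/c_0$ is not injective,
and to Lambie-Hanson and Schrittesser.

\begin{thm}[\cite{amir,lhs}]\label{t.old}
We have $\id(c_0)\geq 2$, and under CH we have $\id(c_0)\geq 3$.
\end{thm}

We compute the dimension under a weak form of GCH.

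\begin{thm}\label{t.main}
If $2^{\aleph_n}<2^{\aleph_{n+1}}$ for all $n\in\nat$, then $\id(c_0)=\infty$.
\end{thm}

In particular, no finite upper bound for $\id(c_0)$ is provable in ZFC (if ZFC is
consistent). The hypothesis can be relaxed. Call a regular cardinal $\kappa$
\emph{good} if $2^\kappa<2^{\kappa^+}$ or $\kappa<2^{<\kappa}$.

\begin{thm}\label{t.good}
If $\aleph_k$ is good for every $k<n$, then $\id(c_0)\geq n+2$.
\end{thm}

Thus $2^{\aleph_0}<2^{\aleph_1}$ already implies $\id(c_0)\geq 3$, and
$\aleph_\omega<2^{\aleph_0}<2^{\aleph_1}$ implies $\id(c_0)=\infty$.

Lambie-Hanson and Schrittesser introduce almost disjoint families on topological
spaces, and they construct one of size $2^{\aleph_1}$ on
$\nat^*=\beta\nat\setminus\nat$ assuming $\mathfrak b=2^{\aleph_0}$
\cite[Theorem~C]{lhs}. Our coding yields the following with no hypothesis beyond
ZFC.

\begin{thm}\label{t.ad}
There are $2^{\aleph_1}$ open, non-closed subsets of $\nat^*$, any two of which
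have clopen intersection.
\end{thm}

Our coding adapts the one with which Schrittesser \cite{schrittesser},
simplifying Horowitz and Shelah \cite{hs}, builds a closed maximal eventually
different family. There, a function $f$ is coded by its initial segments. This
gives $f$ a private set, almost disjoint from the private sets of all other
functions. One then overwrites the code on a subset $C(f)$ of the private set,
chosen so that no code can imitate $f$ on it.

We code each ordinal $\beta<\kappa^+$ by small approximations in place of
initial segments. On a subset $C(\beta)$ of its private set we write the
$\beta$-th coordinate of a vector. The subset is chosen so that nothing from the
previous stage of the resolution can imitate it. This moves an obstruction to
injectivity one step along the resolution and one cardinal up.

\medskip

{\it Note:} We do not determine $\id(c_0)$ in ZFC. When
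$2^{\aleph_0}=2^{\aleph_1}$ our argument gives only the bound $2$, and under CH
together with $2^{\aleph_1}=2^{\aleph_2}$ it gives only $3$.

The use of almost disjoint families beyond the first step of a resolution of
$c_0$ is from \cite{lhs}. Spending one aleph for each dimension is familiar from
the work of Osofsky \cite{osofsky} and Mitchell \cite{mitchell} in algebra.
Other borrowed arguments are credited where they occur.

\medskip

\paragraph{B}
Scalars are real, and operators and functionals are bounded and linear. We work
in ZFC. Every space $\ell_\infty(\Omega)$ is injective, and so is the direct sum
of two injective spaces. We write $\one_A$ for the indicator function of $A$.

The letter $\kappa$ always denotes an infinite regular cardinal. A set is
\emph{small} if it has size less than $\kappa$, and `for almost all $i$' means
`for all $i<\kappa$ outside a small set.' For an infinite set $\Omega$ of regular
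cardinality let
\[
B(\Omega)=\big\{g\in\ell_\infty(\Omega) : (\forall\varepsilon>0)\;
|\{t: |g(t)|>\varepsilon\}|<|\Omega|\big\},
\qquad
Q(\Omega)=\ell_\infty(\Omega)/B(\Omega).
\]
So $B(\nat)=c_0$, and $B(\kappa^+)$ consists of the bounded functions whose
support is contained in some $\alpha<\kappa^+$.

Taking limits along ultrafilters identifies $Q(\kappa)$ with the space of
continuous functions on the compact space of uniform ultrafilters on $\kappa$.
The density character of $Q(\kappa)$ is $2^\kappa$: split $\kappa$ into $\kappa$
sets of size $\kappa$ and consider the indicator functions of their unions.

We quote two further results.
\begin{itemize}
\item (Rosenthal \cite[Proposition~1.2]{rosenthal}.) If $\Gamma$ is infinite and
an operator defined on $\ell_\infty(\Gamma)$ is an isomorphic embedding on
$c_0(\Gamma)$, then it is an isomorphic embedding on $\ell_\infty(\Gamma')$ for
some $\Gamma'\subseteq\Gamma$ with $|\Gamma'|=|\Gamma|$.
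\item (Hausdorff \cite{hausdorff}.) Every infinite cardinal $\lambda$ carries an
independent family of $2^\lambda$ subsets.
\end{itemize}
Neither is needed for Theorems~\ref{t.main} and~\ref{t.ad}.

\medskip

\paragraph{C}
Section~\ref{s.recipe} isolates an obstruction to injectivity and gives, in
Lemma~\ref{l.recipe}, a recipe for moving it along a resolution. As a first
application we recover Amir's bound. In Section~\ref{s.codes} we code ordinals,
carry out the recipe, and prove Theorems~\ref{t.main} and~\ref{t.ad}. In
Section~\ref{s.orth} we replace a counting argument by Bessel's inequality, which
gives Theorem~\ref{t.good}.

\section{A recipe for moving along a resolution}\label{s.recipe}

The space $c_0$ fails to be injective because it sits in $\ell_\infty$ and is too
small. We first put this in a form that can be passed on to quotients.

\begin{dfn}
Let $|\Omega|=\kappa$.
\begin{enumerate}[A.]
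\item A set $Z\subseteq\ell_\infty(\Omega)$ is \emph{thin} if its image in
$Q(\Omega)$ has density character less than $2^\kappa$.
\item A \emph{$\kappa$-probe} for a Banach space $X$ is a pair of operators
\[
T\colon B(\Omega)\to X,\qquad R\colon X\to\ell_\infty(\Omega)
\]
such that $RTg=g$ for all $g\in B(\Omega)$ and $R[X]$ is thin.
\end{enumerate}
\end{dfn}

\begin{rem}\label{r.probe}
A probe can be transported along a bijection to any set $\Omega$ of size
$\kappa$. The identity and the inclusion form a $\kappa$-probe for $B(\kappa)$,
so $c_0$ has an $\aleph_0$-probe.

If an operator $\ell_\infty(\Omega)\to\ell_\infty(\kappa)$ maps $B(\Omega)$ into
$B(\kappa)$, then it induces an operator $Q(\Omega)\to Q(\kappa)$, and so it maps
thin sets to thin sets.
\end{rem}

The next proof is Whitley's argument \cite{whitley}, one or more cardinals up.

\begin{lem}\label{l.notinj}
A space with a $\kappa$-probe is not injective.
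\end{lem}

\begin{proof}
Let $(T,R)$ be a $\kappa$-probe for $X$ on $\Omega$, and suppose $X$ is
injective. Extend $T$ to $\tilde T\colon\ell_\infty(\Omega)\to X$ and let
$Sg=R\tilde Tg-g$. Then $S$ vanishes on $B(\Omega)$. Fix sets
$A_\beta\subseteq\Omega$, $\beta<\kappa^+$, of size $\kappa$ with pairwise small
intersections. (Their existence is classical; the graphs of the functions
$\ed(\beta)$ in Definition~\ref{d.code} are an example.)

Fix $t\in\Omega$ and $\varepsilon>0$. Suppose $g_1,\dots,g_m$ have norm at most
$1$, are supported in distinct sets $A_\beta$, and satisfy
$(Sg_l)(t)>\varepsilon$. Setting them to zero on a small set makes their supports
disjoint and does not change $Sg_l$. Hence $m\varepsilon\leq\|S\|$.

It follows that for each $t$, the functional $g\mapsto(Sg)(t)$ vanishes on
$\ell_\infty(A_\beta)$ for all but countably many $\beta$. Since
$|\Omega|<\kappa^+$, there is $\beta$ such that $S$ vanishes on
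$\ell_\infty(A_\beta)$. Then $\ell_\infty(A_\beta)\subseteq R[X]$. But the image
of $\ell_\infty(A_\beta)$ in $Q(\Omega)$ is isometric to $Q(\kappa)$, so $R[X]$
is not thin.
\end{proof}

A thin set of functions cannot imitate every subset of $\kappa$. This is how we
shall choose the subsets of the private sets.

\begin{lem}\label{l.choose}
If $Z\subseteq\ell_\infty(\kappa)$ is thin, there are a set $K\subseteq\kappa$
and a functional $\varphi$ on $\ell_\infty(\kappa)$ such that
$\|\varphi\|\leq2$, $\varphi(\one_K)=1$, and $\varphi$ vanishes on $Z$ and on
$B(\kappa)$.
\end{lem}

\begin{proof}
Let $D$ be a dense subset of the image of $Z$ in $Q(\kappa)$ with
$|D|<2^\kappa$. If $D$ separated the uniform ultrafilters, then by the
Stone--Weierstrass theorem the rational polynomials in elements of $D$ would be
dense in $Q(\kappa)$. There are too few of them for that. So there are uniform
ultrafilters $u\neq v$ with $\lim_u g=\lim_v g$ for all $g\in Z$. Take
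$K\in u\setminus v$ and $\varphi=\lim_u-\lim_v$.
\end{proof}

In the following recipe, condition (A) implies that $\Phi$ vanishes on
$B(\Omega)\subseteq R[X]$. We therefore also regard $\Phi$ as an operator on
$Q(\Omega)$.

\begin{lem}\label{l.recipe}
Let $(T,R)$ be a $\kappa$-probe for $X$ on $\Omega$, and assume
$\id(X)\leq n+1$. Let $E$ be a closed subspace of some $\ell_\infty(\Gamma)$, and
let
\[
J\colon E\to Q(\Omega),\qquad
\Phi\colon\ell_\infty(\Omega)\to\ell_\infty(\Gamma)
\]
be operators such that
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $\Phi Rx=0$ for all $x\in X$;
\item $\Phi Jh=h$ for all $h\in E$.
\end{enumerate}
Then there are a Banach space $Y$ with $\id(Y)\leq n$ and operators
$T^+\colon E\to Y$ and $R^+\colon Y\to\ell_\infty(\Gamma)$ such that
$R^+T^+h=h$ for all $h\in E$ and $R^+[Y]=\ran\Phi$.
\end{lem}

\begin{proof}
Fix an exact sequence $0\to X\to I_0\to\dots\to I_{n+1}\to0$ with all $I_k$
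injective, and regard $X$ as a closed subspace of $I_0$. Put
\[
Y=(I_0/X)\oplus\ell_\infty(\Omega).
\]
The exact sequence
$0\to Y\to I_1\oplus\ell_\infty(\Omega)\to I_2\to\dots\to I_{n+1}\to0$ shows that
$\id(Y)\leq n$.

By injectivity, extend $T$ to $\tilde T\colon\ell_\infty(\Omega)\to I_0$ and $R$
to $\tilde R\colon I_0\to\ell_\infty(\Omega)$. Define
$P\colon\ell_\infty(\Omega)\to Y$ and $R^+\colon Y\to\ell_\infty(\Gamma)$ by
\[
Pg=(\tilde Tg+X,\;g-\tilde R\tilde Tg),\qquad
R^+(y+X,\;g)=\Phi(\tilde Ry+g).
\]
The operator $R^+$ is well defined by (A), and its range is that of $\Phi$.
Moreover $R^+P=\Phi$. For $g\in B(\Omega)$ we have $\tilde Tg=Tg\in X$ and
$\tilde R\tilde Tg=g$, so $Pg=0$. Thus $P$ induces an operator on $Q(\Omega)$,
and by (B) its composition with $J$ is the required $T^+$.
\end{proof}

To illustrate the recipe we use the private sets of \cite{schrittesser}
themselves, that is, sets of initial segments. For $\kappa=\aleph_0$ and $X=c_0$
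this is Amir's bound.

\begin{lem}\label{l.last}
If $2^{<\kappa}=\kappa$ and $X$ has a $\kappa$-probe, then $\id(X)\geq2$.
\end{lem}

\begin{proof}
Suppose $\id(X)\leq1$. Let $\Omega$ be the set of binary sequences of length less
than $\kappa$, so $|\Omega|=\kappa$, and let $\Gamma$ be the set of binary
sequences of length $\kappa$. Fix a probe $(T,R)$ on $\Omega$.

For $f\in\Gamma$ define $\Psi_f\colon\ell_\infty(\Omega)\to\ell_\infty(\kappa)$
by $(\Psi_fg)(i)=g(f\res i)$. By Remark~\ref{r.probe} the set $\Psi_f[R[X]]$ is
thin. Apply Lemma~\ref{l.choose} to it, obtaining $K_f$ and $\varphi_f$, and put
\[
C(f)=\{f\res i: i\in K_f\},\qquad (\Phi g)(f)=\varphi_f(\Psi_fg).
\]
Then $\|\Phi\|\leq 2$ and (A) holds.

The sets $C(f)$ have pairwise small intersections. So sending the $f$-th unit
vector to $\one_{C(f)}+B(\Omega)$ defines an operator
$J\colon c_0(\Gamma)\to Q(\Omega)$ of norm at most $1$. We have
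$\Psi_f\one_{C(f)}=\one_{K_f}$, while $\Psi_f\one_{C(f')}$ has small support for
$f'\neq f$. Hence (B) holds for unit vectors, and so on all of $c_0(\Gamma)$.

Lemma~\ref{l.recipe} gives an injective $Y$ and operators $T^+,R^+$. Extend $T^+$
to $S\colon\ell_\infty(\Gamma)\to Y$. Then $R^+S$ is the identity on
$c_0(\Gamma)$, so by Rosenthal's theorem its range has at least $2^{|\Gamma|}$
elements. But this range is contained in $\ran\Phi$, which has at most
$|\ell_\infty(\Omega)|=2^\kappa=|\Gamma|$ elements.
\end{proof}

This argument cannot be repeated, because $T^+$ is defined only on $c_0(\Gamma)$.
To obtain a new probe we must define $J$ on all of $B(\kappa^+)$. For that we
need codes which cohere.

\section{Coding ordinals by small approximations}\label{s.codes}

The sets in the next lemma take over the role of initial segments. They are a
weak form of the sublevel sets of Todorcevic's $\rho$-functions
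\cite{todorcevic}; we include the construction.

\begin{lem}\label{l.approx}
There are small sets $F^\alpha_i\subseteq\alpha$, for $\alpha<\kappa^+$ and
$i<\kappa$, such that whenever $\beta<\alpha<\kappa^+$,
\begin{equation}\label{e.cohere}
F^\alpha_i\cap(\beta+1)=F^\beta_i\cup\{\beta\}\quad\text{for almost all }i.
\end{equation}
\end{lem}

\begin{proof}
We use recursion on $\alpha$. Put $F^0_i=\emptyset$ and
$F^{\alpha+1}_i=F^\alpha_i\cup\{\alpha\}$; this preserves \eqref{e.cohere}.

For limit $\alpha$, fix a strictly increasing cofinal sequence
$(\alpha_j)_{j<\theta}$ in $\alpha$ with $\theta\leq\kappa$. Let $M(i)$ be the
set of $j<\theta$ such that $j\leq i$ and
\[
F^{\alpha_l}_i\cap\alpha_k=F^{\alpha_k}_i\quad\text{whenever }k<l\leq j.
\]
The set $M(i)$ is small. By the induction hypothesis and the regularity of
$\kappa$, each $j<\theta$ lies in $M(i)$ for almost all $i$. Let
\[
F^\alpha_i=\bigcup_{j\in M(i)}F^{\alpha_j}_i.
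\]
This set is small, and $F^\alpha_i\cap\alpha_j=F^{\alpha_j}_i$ for every
$j\in M(i)$. Given $\beta<\alpha$, choose $j$ with $\beta<\alpha_j$. For almost
all $i$ we then have
$F^\alpha_i\cap(\beta+1)=F^{\alpha_j}_i\cap(\beta+1)=F^\beta_i\cup\{\beta\}$.
\end{proof}

\begin{dfn}\label{d.code}
Let $\alpha<\kappa^+$.
\begin{enumerate}[A.]
\item The \emph{code} of $\alpha$ is the function
$\ed(\alpha)\colon\kappa\to\kappa$ given by $\ed(\alpha)(i)=\otp(F^\alpha_i)$.
\item For $j<\ed(\alpha)(i)$, let $\pi_\alpha(i,j)$ be the $j$-th element of
$F^\alpha_i$ in its increasing enumeration.
\end{enumerate}
\end{dfn}

Let $\beta<\alpha$. By \eqref{e.cohere}, the following hold for almost all $i$.
\begin{enumerate}[label=(\roman*),ref=\roman*]
\item\label{i.decode} We have $\ed(\beta)(i)<\ed(\alpha)(i)$ and
$\pi_\alpha(i,\ed(\beta)(i))=\beta$.
\item\label{i.agree} We have $\pi_\alpha(i,j)=\pi_\beta(i,j)$ for
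$j<\ed(\beta)(i)$, and $\pi_\alpha(i,j)\geq\beta$ for
$\ed(\beta)(i)\leq j<\ed(\alpha)(i)$.
\end{enumerate}
So the codes are eventually different, and $\pi_\alpha$ decodes all earlier codes
at once.

Coding binary sequences by the same approximations gives the family on $\nat^*$.

\begin{proof}[Proof of Theorem~\ref{t.ad}]
Let $\kappa=\aleph_0$. For $\alpha<\omega_1$ and $\sigma\colon\alpha\to2$, let
$\ed(\sigma)(i)$ be the finite binary sequence listing the values of $\sigma$
along $F^\alpha_i$. Put
\[
x_\sigma=\{(i,s): i\in\nat,\ s\text{ is an initial segment of }\ed(\sigma)(i)\}.
\]
We identify the countable set of pairs $(i,s)$ with $\nat$, and write
$x_\sigma^*$ for the clopen subset of $\nat^*$ determined by $x_\sigma$. For each
$i$, only finitely many pairs $(i,s)$ lie in $x_\sigma$.

If $\beta<\alpha$, then by \eqref{e.cohere} the sequence
$\ed(\sigma\res\beta)(i)\conc\sigma(\beta)$ is an initial segment of
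$\ed(\sigma)(i)$ for almost all $i$. Hence
$x_{\sigma\res\beta}^*\subsetneq x_\sigma^*$. For the same reason, if $\sigma$
and $\tau$ first differ at $\beta$, then
$x_\sigma^*\cap x_\tau^*=x_{\sigma\res\beta}^*$.

For $f\colon\omega_1\to2$ let $U_f=\bigcup_{\alpha<\omega_1}x_{f\res\alpha}^*$.
This is a strictly increasing union of clopen sets, so it is open and not
compact. If $f$ and $f'$ first differ at $\beta$, then
$U_f\cap U_{f'}=x_{f\res\beta}^*$, which is clopen. In particular
$U_f\neq U_{f'}$.
\end{proof}

We now carry out the recipe with $E=B(\kappa^+)$. The auxiliary set $\Lambda$ is
there for Section~\ref{s.orth}; in this section it will be a single point.

\begin{lem}\label{l.step}
Suppose $X$ has a $\kappa$-probe and $\id(X)\leq n+1$. Let $\Lambda$ be a small
nonempty set. For each $\beta<\kappa^+$ let $G_\beta\subseteq\Lambda$, and let
$\psi_\beta$ be a functional on $\ell_\infty(\Lambda)$ with
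$\|\psi_\beta\|\leq2$ and $\psi_\beta(\one_{G_\beta})=1$. Assume that at least
one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $2^\kappa<2^{\kappa^+}$;
\item for each $g\in\ell_\infty(\Lambda)$, only countably many $\beta$ satisfy
$\psi_\beta(g)\neq0$.
\end{enumerate}
Then there is a Banach space $Y$ with a $\kappa^+$-probe and $\id(Y)\leq n$.
\end{lem}

\begin{proof}
Let $\Omega=\kappa\times\kappa\times\Lambda$, and fix a probe $(T,R)$ for $X$ on
$\Omega$. The private set of $\beta<\kappa^+$ consists of the points
$(i,\ed(\beta)(i),t)$ with $i<\kappa$ and $t\in\Lambda$. We read it by the
operator $\Psi_\beta\colon\ell_\infty(\Omega)\to\ell_\infty(\kappa)$,
\[
(\Psi_\beta g)(i)=\psi_\beta\big(t\mapsto g(i,\ed(\beta)(i),t)\big).
\]
This operator has norm at most $2$ and maps $B(\Omega)$ into $B(\kappa)$. So
$\Psi_\beta[R[X]]$ is thin. Apply Lemma~\ref{l.choose} to it, obtaining $K_\beta$
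and $\varphi_\beta$, and put
\[
C(\beta)=K_\beta\times G_\beta,\qquad
(\Phi g)(\beta)=\varphi_\beta(\Psi_\beta g).
\]
Then $\Phi\colon\ell_\infty(\Omega)\to\ell_\infty(\kappa^+)$ has norm at most $4$
and satisfies (A).

To define $J$, let $h\in B(\kappa^+)$ and choose $\alpha<\kappa^+$ containing the
support of $h$. Define $h_\alpha\in\ell_\infty(\Omega)$ by
\[
h_\alpha(i,j,t)=
\begin{cases}
h(\beta)&\text{if $j<\ed(\alpha)(i)$, $\beta=\pi_\alpha(i,j)$ and
$(i,t)\in C(\beta)$,}\\
0&\text{otherwise.}
\end{cases}
\]
Let $\alpha<\alpha'<\kappa^+$. By \eqref{i.agree}, and because $h$ vanishes from
$\alpha$ on, there is $i_0<\kappa$ such that $h_\alpha$ and $h_{\alpha'}$ agree
at all $(i,j,t)$ with $i\geq i_0$. For each $i<i_0$, both vanish outside a small
set of pairs $(j,t)$. As $\kappa$ is regular, $h_\alpha-h_{\alpha'}$ has small
support. Therefore
\[
Jh=h_\alpha+B(\Omega)
\]
does not depend on $\alpha$. It follows that $J\colon B(\kappa^+)\to Q(\Omega)$
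is linear and has norm at most $1$.

To check (B), fix $h$ and $\beta$, and take $\alpha>\beta$ containing the support
of $h$. By \eqref{i.decode}, for almost all $i$ and all $t$,
\[
h_\alpha(i,\ed(\beta)(i),t)=h(\beta)\,\one_{K_\beta}(i)\,\one_{G_\beta}(t).
\]
So $\Psi_\beta h_\alpha$ agrees with $h(\beta)\one_{K_\beta}$ outside a small
set, and $(\Phi Jh)(\beta)=h(\beta)$.

Let $Y$, $T^+$, $R^+$ be given by Lemma~\ref{l.recipe}. It only remains to see
that $R^+[Y]=\ran\Phi$ is a thin subset of $\ell_\infty(\kappa^+)$. In case (a)
this holds because
$|\ran\Phi|\leq|\ell_\infty(\Omega)|=2^\kappa<2^{\kappa^+}$.

In case (b), let $g\in\ell_\infty(\Omega)$. Each of the $\kappa$ functions
$t\mapsto g(i,j,t)$ is annihilated by all but countably many $\psi_\beta$. So
$\Psi_\beta g=0$ for all but at most $\kappa$ many $\beta$. Hence
$\ran\Phi\subseteq B(\kappa^+)$, and its image in $Q(\kappa^+)$ is $\{0\}$.
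\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Suppose $\id(c_0)\leq n$. By Remark~\ref{r.probe}, $c_0$ has an
$\aleph_0$-probe. Apply case (a) of Lemma~\ref{l.step} successively for
$\kappa=\aleph_0,\dots,\aleph_{n-1}$, each time with $\Lambda=G_\beta$ a single
point and $\psi_\beta$ the evaluation at that point. We obtain a space with an
$\aleph_n$-probe and injective dimension $0$. This contradicts
Lemma~\ref{l.notinj}.
\end{proof}

\section{Trading counting for orthogonality}\label{s.orth}

When the continuum function jumps early, we can use case (b) of
Lemma~\ref{l.step} instead. The functionals come from the classical construction
of a large Hilbert space quotient of $\ell_\infty(\lambda)$.

\begin{lem}\label{l.good}
Suppose $\kappa$ is good, $X$ has a $\kappa$-probe, and $\id(X)\leq n+1$. Then
there is a Banach space $Y$ with a $\kappa^+$-probe and $\id(Y)\leq n$.
\end{lem}

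\begin{proof}
If $2^\kappa<2^{\kappa^+}$, use case (a) of Lemma~\ref{l.step} as above.
Otherwise there is an infinite cardinal $\lambda<\kappa$ with
$2^\lambda\geq\kappa^+$. Let $\Lambda=\lambda$, and let
$(G_\beta)_{\beta<\kappa^+}$ be an independent family of subsets of $\Lambda$.

On the algebra generated by these sets there is a finitely additive probability
measure for which they are stochastically independent and have measure $1/2$. By
the Hahn--Banach theorem, integration with respect to it extends to a functional
$m$ on $\ell_\infty(\Lambda)$ with $\|m\|=m(\one_\Lambda)=1$. Such a functional
is positive, so $(g,g')\mapsto m(gg')$ is a positive semidefinite form. The
functions $r_\beta=2\cdot\one_{G_\beta}-\one_\Lambda$ are orthonormal for this
form.

Put $\psi_\beta(g)=2m(gr_\beta)$. Then $\|\psi_\beta\|\leq2$ and
$\psi_\beta(\one_{G_\beta})=1$. Bessel's inequality gives
\[
\sum_{\beta<\kappa^+}\psi_\beta(g)^2\leq 4\,m(g^2)<\infty
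\]
for every $g\in\ell_\infty(\Lambda)$. So case (b) of Lemma~\ref{l.step} applies.
\end{proof}

\begin{thm}\label{t.general}
Suppose $X$ has a $\kappa$-probe, and the $k$-th successor $\kappa^{+k}$ of
$\kappa$ is good for every $k<n$. Then $\id(X)\geq n+2$.
\end{thm}

\begin{proof}
We use induction on $n$, for all $\kappa$ and $X$ simultaneously.

Let $n=0$. If $2^{<\kappa}=\kappa$, use Lemma~\ref{l.last}. If not, $\kappa$ is
good. Then $\id(X)\leq1$ would give, by Lemma~\ref{l.good}, an injective space
with a $\kappa^+$-probe, contradicting Lemma~\ref{l.notinj}.

Let $n\geq1$ and suppose $\id(X)\leq n+1$. Lemma~\ref{l.good} gives $Y$ with a
$\kappa^+$-probe and $\id(Y)\leq n$. The induction hypothesis, applied to
$\kappa^+$ and $Y$, gives $\id(Y)\geq n+1$, a contradiction.
\end{proof}

Theorem~\ref{t.good} is the case $X=c_0$ and $\kappa=\aleph_0$. Since CH implies
that $\aleph_0$ is good, it includes both parts of Theorem~\ref{t.old}.

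\begin{cor}
Suppose every $\aleph_n$ is good; for instance, assume GCH or
$\aleph_\omega<2^{\aleph_0}<2^{\aleph_1}$. Then the following spaces have
infinite injective dimension: $c_0$, $\ell_\infty/c_0$, and every Banach space of
density character less than $2^{\aleph_0}$ which contains a copy of $c_0$.
\end{cor}

\begin{proof}
Let $X$ have density character less than $2^{\aleph_0}$, and let
$T\colon c_0\to X$ be an isomorphic embedding. Extend $T^{-1}$ to an operator
$R\colon X\to\ell_\infty$. Then $(T,R)$ is an $\aleph_0$-probe, so
$\id(X)=\infty$ by Theorem~\ref{t.general}. This covers $c_0$ itself. Finally, a
finite injective resolution of $\ell_\infty/c_0$ would give one of $c_0$.
\end{proof}

\end{document}
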